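\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[title]{appendix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prs}{Pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The spectral resolution limit of diffusion maps for chaotic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly how much of the spectrum of a deterministic chaotic system can be read off from its local kernel diffusion map. The system is any smooth Anosov diffeomorphism of a surface, the sampling density is any smooth positive function, and the bandwidth tends to zero as any power of the sample size above the connectivity scale. We show that there is a critical radius, given by an equation for the topological pressure. The eigenvalues outside the critical circle converge to the Ruelle resonances, with multiplicities, and the modulus of the next eigenvalue converges to the critical radius. This gives the exact exponent of the sample size that separates a given resonance from the eigenvalues created by sampling.
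\end{abstract}

\section{Introduction}

Many methods for analysing a dynamical system from data end in the same computation. A Markov matrix is built on a point cloud, and its dominant eigenvalues are read as decay rates of the dynamics. Diffusion maps \cite{CL} do this for reversible diffusions. The local kernels of Berry and Sauer \cite{BS} add drift and anisotropic noise, and the local kernel diffusion map (LKDmap) of Banisch, Trstanova, Bittracher, Klus and Koltai \cite{BTBKK} removes the influence of the sampling density. The convergence proved in \cite{BTBKK} is pointwise and needs a fixed positive definite diffusion matrix. Deterministic dynamics is treated there by adding artificial noise.

To learn about the deterministic system itself, the noise has to vanish as the sample grows. For chaotic dynamics the natural limits of the eigenvalues are the Ruelle resonances, which govern the decay of correlations. The matrices are then far from normal, and small sampling errors can create eigenvalues unrelated to the resonances. The practical question is which eigenvalues can be trusted for a given sample size $m$ and bandwidth $\ep$.

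Without sampling error, the effect of small noise is well understood. Blank, Keller and Liverani \cite{BKL} and Gou\"ezel and Liverani \cite{GL} proved that the resonances of Anosov maps are stable under smooth random perturbations. Convergent discretizations that include a smoothing step are given in \cite{Kifer,BKL,CF}. On point clouds, Junge, Matthes and Schmitzer \cite{JMS} proved spectral convergence of entropic transfer operators as $m\to\infty$ with the regularization fixed. Extended dynamic mode decomposition recovers the resonances of analytic expanding circle maps \cite{SBJ,Wormell}, and diagnostics for unreliable eigenvalues are developed in \cite{HCJKS,Wormell2}. To our knowledge, no published result locates the boundary between resonances and sampling artefacts when $m\to\infty$ and $\ep\to0$ together.

In this article we find this boundary for LKDmap and every smooth Anosov diffeomorphism of a surface. Suppose that the kernel sees about $\ep^{-\gamma/2}$ data points, where $\gamma>0$ is arbitrary. We define a radius $r_*(\gamma)$ in terms of the topological pressure and prove two results. The first says that outside the circle of radius $r_*(\gamma)$ the spectrum converges to the resonances. The second says that the next eigenvalue approaches this circle, with probability tending to one. For a linear map with expansion factor $\lambda$, for example, the second largest modulus of an eigenvalue converges to $\lambda^{-(2+\gamma)/4}$, although the map has no resonance other than $1$.

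The first result is proved by revealing the sample cell by cell and following the resolvent along the resulting martingale. The second uses a deformation of the sample that is too small to be detected statistically but is tuned to the dynamics. Martingale expansions of resolvents are standard in random matrix theory, as is the role of the matrix of variances \cite{AEK}. Undetectable deformations go back to Le Cam. The limit $r_*(0+)$ has the form of the spectral gap conjectured by Faure and Weich \cite{FW} for partially expanding maps.

Section \ref{sec:setting} recalls the construction and the resonances. The main results are in Sections \ref{sec:outer} and \ref{sec:inner}. Section \ref{sec:examples} evaluates them in examples, and the proofs are in Appendix \ref{app:proofs}.

\section{Diffusion maps for deterministic dynamics}\label{sec:setting}

Let $\M\subset\R^N$ be a smooth compact connected surface without boundary, and let $T:\M\to\M$ be a $C^\infty$ Anosov diffeomorphism. Thus the tangent bundle splits into invariant line fields $E^u$ and $E^s$, which $T$ expands and contracts exponentially. Such a map is topologically conjugate to a linear map of the torus, so it is mixing and has a fixed point. We do not assume that it preserves area.

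The data are independent points $x_1,\dots,x_m$ with a smooth density $q>0$ on $\M$, together with their images $Tx_i$. Let $k_\ep(x,y)=\exp(-\|x-y\|^2/4\ep)$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{center}\textbf{Construction of LKDmap for a map $T$}\end{center}
\begin{enumerate}[(i)]
\item Compute the density estimate $q_\ep(x_j)=\sum_l k_\ep(x_j,x_l)$.
\item Form the weights $k_\ep(Tx_i,x_j)/q_\ep(x_j)$.
\item Normalize each row to obtain the Markov matrix
\[
(P_\ep)_{ij}=\frac{k_\ep(Tx_i,x_j)\,q_\ep(x_j)^{-1}}{\sum_l k_\ep(Tx_i,x_l)\,q_\ep(x_l)^{-1}}.
\]
\end{enumerate}
\end{minipage}}
\end{center}
This is the construction of \cite{BTBKK} with unit time step, drift $Tx-x$ and diffusion matrix $\ep I$. We fix $\gamma>0$ and set
\begin{equation}\label{eq:scaling}
m=\ep^{-1-\gamma/2}.
\end{equation}
The kernel then sees about $m\ep=\ep^{-\gamma/2}$ points, and $\gamma\downarrow0$ is the connectivity scale. We list the eigenvalues $\lambda_1,\dots,\lambda_m$ of $P_\ep$ by decreasing modulus. Multiplicities are always algebraic.

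The \emph{Ruelle resonances} of $T$ are the isolated eigenvalues of the transfer operator on the anisotropic spaces of \cite{GL}. Only finitely many lie outside any circle around the origin. For smooth $f$ and $g$, the correlations $\int f\cdot g\circ T^n$ have an asymptotic expansion in powers of the resonances.

We also need the topological pressure $\Prs(\psi)=\sup\{h_\nu(T)+\int\psi\,d\nu\}$, where $\nu$ runs over the invariant probability measures. It will be applied to the H\"older functions
\[
\varphi^u=\log\|DT|_{E^u}\|,\qquad \varphi^s=-\log\|DT|_{E^s}\|.
\]

\section{Convergence outside the critical circle}\label{sec:outer}

Put $r_0=\exp(\frac12\Prs(-2\varphi^u))<1$. For $0<r\le r_0$, define $\gamma_u(r)\geq0$ and $\gamma_s(r)\ge0$ by
\begin{equation}\label{eq:pressure}
\Prs\big(-(2+\gamma_u)\varphi^u\big)=\Prs\big(-2\varphi^u-\gamma_s\varphi^s\big)=2\log r .
\end{equation}
The two pressures are continuous and decrease strictly to $-\infty$ as $\gamma_u$ and $\gamma_s$ grow. Hence $\gamma_*=\gamma_u+\gamma_s$ is a decreasing bijection from $(0,r_0]$ to $[0,\infty)$. The \emph{critical radius} $r_*=r_*(\gamma)$ is the solution of
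\[
\gamma_*(r_*)=\gamma .
\]
It depends neither on $q$ nor on the embedding of $\M$. The following theorem is proved in Appendix \ref{app:outer}.

\begin{theorem}[Convergence to the resonances]\label{thm:outer}
Assume \eqref{eq:scaling}. Let $r>r_*(\gamma)$ be such that no resonance has modulus $r$, and let $\varrho>0$. With probability at least $1-Ce^{-c(\log m)^2}$, the eigenvalues of $P_\ep$ of modulus greater than $r$ can be matched one to one with the resonances of modulus greater than $r$, each within distance $\varrho$.
\end{theorem}

The following heuristic explains \eqref{eq:pressure}. Sampling perturbs the kernel by a relative amount $\ep^{\gamma/4}$ on the length scale $\sqrt\ep$. The dynamics stretches such a perturbation to macroscopic size along $E^u$, and then compresses it along $E^s$ until it returns to the scale $\sqrt\ep$. There it is scattered again. At an eigenvalue of modulus $r$, each step of this loop is weighted by $r^{-1}$. Summed in mean square over all itineraries, the two halves of the loop amplify by $\ep^{-\gamma_u/4}$ and $\ep^{-\gamma_s/4}$. The loop sustains itself when $\gamma_u+\gamma_s=\gamma$.

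\section{Spurious eigenvalues at the critical circle}\label{sec:inner}

The radius in Theorem \ref{thm:outer} cannot be lowered for any $T$, $q$ or $\gamma$. The proof is in Appendix \ref{app:inner}.

\begin{theorem}[The resolution limit]\label{thm:inner}
Assume \eqref{eq:scaling}, and let $J$ be the number of resonances of modulus greater than $r_*(\gamma)$. Then
\[
|\lambda_{J+1}|\longrightarrow r_*(\gamma)\qquad\text{in probability as } m\to\infty .
\]
\end{theorem}

For all $\gamma$ outside a discrete set, no resonance lies on the critical circle. The eigenvalue $\lambda_{J+1}$ then stays away from the resonances, so it is an artefact of sampling.

The two theorems also give the cost of a single resonance $\rho$. If $|\rho|\ge r_0$, it is separated from the artefacts for every $\gamma>0$. If $|\rho|<r_0$, the threshold is
\begin{equation}\label{eq:cost}
m=\ep^{-1-\gamma_*(|\rho|)/2}.
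\end{equation}
With a larger exponent, $\rho$ and all larger resonances are recovered without spurious eigenvalues among them. With a smaller exponent outside a discrete set, there is a spurious eigenvalue of modulus greater than $|\rho|$.

\section{Examples}\label{sec:examples}

\subsection{Linear maps}
Let $T$ be smoothly conjugate to a toral automorphism whose expanding eigenvalue has modulus $\lambda$. The only resonance is $1$, and $\Prs(-t\varphi^u)=(1-t)\log\lambda$. Hence
\[
|\lambda_2|\longrightarrow\lambda^{-(2+\gamma)/4}\qquad\text{in probability.}
\]
For Arnold's cat map the limit is about $0.382$ when $\ep=m^{-1/2}$, and it tends to about $0.618$ as $\gamma\downarrow0$. The spectral gap of the matrix measures the sample size and not the decay of correlations, which is superexponential here.

\subsection{Area preserving maps}
If $T$ preserves a smooth area form, then $\varphi^u$ and $\varphi^s$ are cohomologous, and
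\[
r_*(\gamma)=\exp\Big(\tfrac12\Prs\big(-(2+\tfrac\gamma2)\varphi^u\big)\Big).
\]
As $\gamma\to\infty$ we get $\gamma^{-1}\log r_*\to-\frac14\min_\nu\int\varphi^u d\nu$, with the minimum over invariant probability measures. The cost \eqref{eq:cost} of small resonances is therefore set by the least unstable orbits and not by the typical Lyapunov exponent.

\section{Conclusion}

For Anosov maps of surfaces, the zero noise limit of LKDmap has a sharp threshold. The spectrum is correct outside an explicit circle, and sampling artefacts reach that circle. The threshold is a property of the dynamics and of the exponent $\gamma$ alone.

We have not described the eigenvectors, the spectrum inside the circle, or the case of data taken from one trajectory. Flows and higher dimensions also remain open. The proof uses that each direction has a single expansion rate, so that an orbit has one time at which a cell becomes macroscopic.

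\begin{appendices}
\numberwithin{equation}{section}

\section{Preliminaries}\label{app:prelim}

We write
\[
h=\sqrt\ep,\qquad L=\log m,\qquad \ell=Lh,\qquad \delta=(m\ep)^{-1/2}=h^{\gamma/2}.
\]
All statements are for large $m$, and the constants $C,c>0$ do not depend on $m$. We write $X\prec Y$ if $X\le h^{-\eta}Y$ for every $\eta>0$ and large $m$, uniformly in the other variables. A quantity is \emph{negligible} if it is $O(e^{-cL^2})$. An event is \emph{overwhelmingly likely} if its complement has negligible probability. The trace norm is $\|\cdot\|_1$.

\subsection{Hyperbolic estimates}

Let $\Sigma_n\psi=\sum_{0\le i<n}\psi\circ T^i$, $J^u_n(x)=\|DT^n|_{E^u(x)}\|$ and $J^s_n(x)=\|DT^{-n}|_{E^s(x)}\|$. We use the following standard facts \cite{Bowen,KH}, in which $\varrho_0>0$ is a small constant.
\begin{enumerate}[(H1)]
\item A pseudo-orbit with jumps at most $\varrho\le\varrho_0$ is $C\varrho$-shadowed by an orbit. A periodic one is shadowed by a periodic orbit of the same period.
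\item If the orbits of $x$ and $y$ are $\varrho_0$-close up to time $n$, then
\[
\dist(T^ix,T^iy)\le Ce^{-ci}\dist(x,y)+Ce^{-c(n-i)}\dist(T^nx,T^ny).
\]
For H\"older $\psi$, it follows that $|\Sigma_n\psi(x)-\Sigma_n\psi(y)|\le C(\dist(x,y)+\dist(T^nx,T^ny))^c$.
\item If $J^u_n(x)\dist(x,y)\le\varrho_0$, then $\dist(T^ix,T^iy)\le CJ_n^u(x)\dist(x,y)$ for $0\le i\le n$. The same holds for $T^{-1}$ and $J^s_n$.
\item For each $\varrho>0$, any finite list of orbit segments is $\varrho$-shadowed by one orbit, with gaps of a fixed length depending only on $\varrho$.
\item $\Prs(-\varphi^u)=0$. A H\"older function $\psi$ has an ergodic nonatomic equilibrium state $\mu_\psi$. For fixed small $\varrho$, the points whose orbits stay $\varrho$-close to that of $x$ up to time $n$ have $\mu_\psi$-measure comparable to $e^{\Sigma_n\psi(x)-n\Prs(\psi)}$.
\end{enumerate}
A set is $(n,\varrho)$-separated if no two of its orbits stay $\varrho$-close up to time $n$. Let $E$ be such a set. Cut $[0,n]$ into $j$ intervals, attach to each a H\"older function of pressure zero from a fixed finite list, and let $\Psi(x)$ be the sum of the corresponding Birkhoff sums. Then
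\begin{equation}\label{eq:partition}
\sum_{x\in E}e^{\Psi(x)}\le C^j .
\end{equation}
Indeed, choose a maximal $\varrho/3$-separated set for each interval. Its weights sum to at most $C$ by (H5). Assigning to $x\in E$ a nearby representative on every interval is injective, and by (H2) it changes $\Psi$ by at most $Cj$.

\subsection{The smoothing operator}

Let $H^j$ be the complex Sobolev space with squared norm $h^{-2}\sum_{i\le j}\int|h^i\nabla^if|^2$. Operators act on $H^3$, whose norm is $\|\cdot\|$. We have $\sup|f|\le C\|f\|_{H^2}$. The operator $Uf=f\circ T$ and its inverse are bounded uniformly in $m$.

Choose a maximal $\ell$-separated set $\{y_a\}\subset\M$, indexed by $a=1,2,\dots$, and call its Voronoi regions \emph{cells}. Let $\chi_a$ be a cutoff, smooth on the scale $\ell$, that equals $1$ on $B(y_a,5\ell)$ and vanishes outside $B(y_a,6\ell)$. An operator $Y$ is \emph{local at $a$} if $Y=\chi_aY\chi_a$. For an operator $G$ we write $G(a,b)=\chi_aG\chi_b$.

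Let $\theta=e^{-L^2/32}$ and $k(x,y)=k_\ep(x,y)\zeta(\|x-y\|/\ell)$. Here $\zeta$ is a smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, so that $|k-k_\ep|\le\theta^2$. For a measure $\sigma$ put
\[
D_\sigma(x)=h^{-2}\!\int k(x,\cdot)\,d\sigma,\qquad
N_\sigma f(y)=h^{-2}\!\int \frac{k(y,\cdot)f}{D_\sigma}\,d\sigma,\qquad
S[\sigma]f=\frac{N_\sigma f}{N_\sigma1+\theta}.
\]
Let $S^\circ[\sigma]$ be defined in the same way with $k_\ep$ and $\theta=0$. Write $\mu=q\,\mathrm{vol}$ and $\mu_m=m^{-1}\sum_i\delta_{x_i}$. The finite rank operator $\mathcal P=US^\circ[\mu_m]$ factors through evaluation at the data, where it acts as $P_\ep$. So $\mathcal P$ and $P_\ep$ have the same nonzero eigenvalues. For signed measures define
\[
|\sigma|_j=\max_a\sup\Big\{h^{-2}\Big|\int\chi_af\,d\sigma\Big|:\|f\|_{H^j}\le1\Big\}.
\]

\begin{lemma}\label{lem:smooth}
On the set $|\sigma-\mu|_3\le\delta^{1/2}$, the first two derivatives of $\sigma\mapsto\chi_aS[\sigma]$, from $|\cdot|_3$ to the trace norm, are $\prec1$. For probability measures in this set, $\|S[\sigma]-S^\circ[\sigma]\|_1$ is negligible.
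\end{lemma}

\begin{proof}
We have $D_\mu=4\pi q(1+O(h^c))$ and $N_\mu1=1+O(h^c)$. The functions $h^j\nabla_y^jk(y,\cdot)$ are supported in balls of radius $\ell$ and have norm $\prec1$. Hence $\sigma\mapsto h^j\nabla^jD_\sigma$ is linear with norm $\prec1$, and $D_\sigma$ stays bounded below. The same then holds for $N_\sigma1$ as regards the lower bound, and the first two $\sigma$-derivatives of $h^j\nabla^jN_\sigma f(y)$ are $\prec\|f\|$. The quotient rule gives these bounds for $h^j\nabla^jS[\sigma]f(y)$, $j\le6$. This suffices, because the embedding of $H^6$ into $H^3$ on a ball of radius $6\ell$ has trace norm $\prec1$. Removing $\zeta$ and $\theta$ changes all these expressions by $O(m^C\theta)$.
\end{proof}

To obtain independence between cells, we replace the sample by a Poisson process $\Pi$ of intensity $m\mu$, keeping the notation $\mu_m$. The event that $\Pi$ has $m$ points has probability at least $cm^{-1/2}$, and conditioning on it gives back the original sample. Overwhelmingly likely events therefore remain so for the original sample.

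Put $S=S[\mu_m]$. Let $\mathcal F_a$ be generated by the points in the first $a$ cells, and set
\[
\xi_a=\E[S\mid\mathcal F_a]-\E[S\mid\mathcal F_{a-1}].
\]

\begin{lemma}\label{lem:increments}
The event $\mathcal G=\{|\mu_m-\mu|_2\le L^5\delta\}$ has probability at least $1-e^{-L^6}$. Each $\xi_a$ is local at $a$, and $(\E\|\xi_a\|_1^{L^2})^{1/L^2}\prec\delta$.
\end{lemma}

\begin{proof}
The functional $f\mapsto h^{-2}\int\chi_af\,d\mu_m$ is a Poisson sum in the dual of $H^2$. Its terms have norm $O(\delta^2)$ and their expected number is $O(L^2\delta^{-2})$. Bernstein's inequality in Hilbert space \cite{Pinelis} and a union bound give the first claim.

The value $Sf(y)$ depends only on the points within $2\ell$ of $y$ and on $f$ within $\ell$ of $y$. This gives locality, and shows that the moment of $\xi_a$ is at most twice that of $\chi_a(S-S[\mu])$. On $\mathcal G$ this operator has trace norm $\prec\delta$ by Lemma \ref{lem:smooth}. In any case its trace norm is at most $(m(1+\#\Pi)/\theta)^C$. By Cauchy--Schwarz, the complement of $\mathcal G$ contributes at most $e^{CL^2-L^4/2}$.
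\end{proof}

The mean of $S$ is not $S[\mu]$, and the difference is too large to be treated as an error. We show that it is a smooth random perturbation in its own right.

\begin{lemma}\label{lem:mean}
The Markov operator $\bar S=(\E S1)^{-1}\E S$ differs from $\E S$ negligibly in trace norm. Its kernel is $k(y,x)w(y,x)$ with $h^2w=(4\pi)^{-1}+O(h^c)$. In charts, all derivatives of $(y,u)\mapsto h^2w(y,y+hu)$ are $\prec1$ for $|u|\le CL$. Moreover,
\[
\bar Sf(y)=\int g_v(y)f(E_vy)\,d\nu(v).
\]
Here $\nu$ is a probability measure, $g_v\ge0$, and for every $j$ the diffeomorphisms $E_v$ are within $O(\ell)$ of the identity in $C^j$ and $\int\|g_v-1\|_{C^j}d\nu=O(h^c)$.
\end{lemma}

\begin{proof}
The function $1-\E S1=\E[\theta/(N_{\mu_m}1+\theta)]$ is negligible with all derivatives, by splitting according to $\mathcal G$ as above. So it suffices to study $\E S$. By the Mecke formula its kernel is $k(y,x)\,mq(x)\,\E\Phi$, where
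\[
\Phi=\frac1{D(x)(Z+\theta)},\qquad D(x')=\sum_{x''}k(x',x''),\qquad Z=\sum_{x'}\frac{k(y,x')}{D(x')},
\]
and the sums run over $\Pi\cup\{x\}$. On $\mathcal G$ we have $D(x)=4\pi q(x)mh^2(1+O(h^c))$ and $Z=1+O(h^c)$. Always $\Phi\le1/\theta$. This gives the value of $w$.

For the derivatives, use a chart in which $\mu$ is Lebesgue measure. Near $y$ we can write $\Pi=y+h\Pi_0$, where $\Pi_0$ is a Poisson process on a ball of radius $CL$ whose law does not depend on $y$. The function $F=k(y+hu,y+hu')$ of $(y,u,u')$ satisfies $|\partial^jF|\le C_jL^{2j}(F+\theta^2)$. Suppose that $\theta\,\#\Pi_0\le1$. Since $D\ge1$ at the points of $\Pi\cup\{x\}$, we get $|\partial^jD|\le C_jL^{2j}D$. Bounds of this form pass to products and reciprocals, and we obtain them in turn for $1/D$, $Z+\theta$ and $\Phi$. In general they hold with an extra factor $(1+\theta\#\Pi_0)^{C_j}$, and the event $\theta\#\Pi_0>1$ has probability at most $e^{-1/\theta}$. Taking expectations proves the derivative bounds.

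Finally, let $\nu$ be the Gaussian law $N(0,2I)$ on $\R^N$ conditioned on $|v|\le3L$. Let $u$ be the projection of $v$ on $T_y\M$, and put $E_vy=\exp_y(hu)$. On $|u|\le2L$, the density of $u$ is $(4\pi)^{-1}e^{-|u|^2/4}$ times a radial factor that is negligibly close to $1$ with all derivatives. Let $g_v(y)$ be the kernel of $\bar S$, written in the variable $u$, divided by this density. It vanishes for $|u|\ge2L$. Since $\|y-E_vy\|^2/h^2=|u|^2+O(h^2|u|^4)$, with the same error for $y$-derivatives, we have $\|g_v\|_{C^j}\prec1$. For $|v|\le L/3$ we also have $g_v=1+O(h^c)$, and the other $v$ have negligible measure. The inequality $\|f\|_{C^j}^2\le C\|f\|_{C^0}\|f\|_{C^{2j}}$ completes the proof.
\end{proof}

\subsection{Spectral stability}

Put $\bar K=U\bar S$ and $T_v=E_v\circ T$. Then $\bar K$ is the transition operator of a Markov chain $(X_i)$ that moves from $x$ to $T_vx$ with probability $g_v(Tx)\,d\nu(v)$. Its paths are pseudo-orbits with jumps $O(\ell)$. Let $\bar{\mathcal L}$ be the transpose of $\bar K$ with respect to volume.

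Let $\mathcal B$ be the space $\mathcal B^{p,p}$ of \cite{GL}. Its norm is the supremum of $|\int_W\partial^\alpha u\cdot\phi|$ over $|\alpha|\le p$, admissible leaves $W$, and compactly supported $\phi$ with $\|\phi\|_{C^{p+|\alpha|}}\le1$. Admissible leaves are short curves close to the stable direction with bounded higher derivatives. The stability theorem of \cite[Section 2]{GL}, which rests on \cite{KL}, applies to chains of the above form when $\int\|g_v\|_{C^{2p}}d\nu$ is bounded and $T_v\to T$ smoothly and uniformly in $v$. By Lemma \ref{lem:mean} it gives the following.

\begin{proposition}[\cite{GL,KL}]\label{prop:GL}
Let $R_1>1$ be such that no resonance has modulus $1/R_1$, and let $p$ be large. The eigenvalues of $\bar{\mathcal L}$ of modulus greater than $1/R_1$ converge to the resonances there, with multiplicities, and $\|(I-z\bar{\mathcal L})^{-1}\|_{\mathcal B}\le C$ for $|z|=R_1$.
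\end{proposition}

Since $\bar K$ has a smooth kernel, its nonzero eigenvalues on $H^3$ are those of $\bar{\mathcal L}$ on $\mathcal B$.

\section{Proofs}\label{app:proofs}

Throughout, $R>1/r_0$ is such that no resonance has modulus $1/R$. The numbers $\gamma_u,\gamma_s,\gamma_*$ are evaluated at $r=1/R$. By \eqref{eq:pressure}, the functions
\[
\psi_u=2\log R-(2+\gamma_u)\varphi^u,\qquad \psi_s=2\log R-2\varphi^u-\gamma_s\varphi^s
\]
have pressure zero. We put
\[
G(z)=z(I-z\bar K)^{-1}U=\sum_{n\ge1}z^n\bar K^{n-1}U,
\]
where the series converges for $|z|<1$. Let $Q_R(z)=\prod(1-z\lambda)$, with the product over the eigenvalues of $\bar K$ of modulus greater than $1/R$. This polynomial has bounded degree and coefficients, and $Q_RG$ is holomorphic on $|z|\le R$.

\subsection{The resolvent of the mean operator}

\begin{lemma}\label{lem:volume}
Fix $B>0$. For all $x$ and $n$,
\[
h^{-2}\int\mathbb P_y\big(\dist(X_i,T^ix)\le B\ell\text{ for }0\le i\le n\big)\,dy\le\frac{CL^2e^{n/4L}}{J^u_n(x)}.
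\]
If $n\le CL$, then along such a path $T_{v_n}\circ\dots\circ T_{v_1}$ stretches vectors near $E^u$ by a factor comparable to $J^u_n(x)$. Its inverse stretches vectors near $E^s$ by a factor comparable to $J^s_n(T^nx)$.
\end{lemma}

\begin{proof}
Use exponential charts at the points $T^ix$, with linear coordinates along $E^u$ and $E^s$ normalized by an adapted metric. On a ball of radius $C\ell$, each $T_v$ is within $O(\ell)$ in $C^1$ of the diagonal map $DT(T^ix)$. The unstable cone is therefore preserved, and the unstable component of a vector in it is multiplied by $1+O(\ell)$ times the unstable multiplier. With the same argument for the inverse, this proves the last two claims.

The argument also applies to differences of points. Fix $v_1,\dots,v_n$ and a line parallel to $E^u$ in the first chart. The points on it that stay in the balls lie in an interval of length $C\ell(1+O(\ell))^n/J_n^u(x)$. Integrate over the lines and the $v_i$, using $\int\sup g_v\,d\nu\le1+O(h^c)$.
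\end{proof}

\begin{lemma}\label{lem:slope}
Let $\rho$ be supported within $C\ell$ of $x$, with $|\nabla^j\rho|\prec h^{-j}$ for every $j$. There is a constant $C_*$, independent of $p$, such that:
\begin{enumerate}[(a)]
\item if $J^u_n(x)\asymp(L^2h)^{-1}$, then $\|\bar{\mathcal L}^n\rho\|_{\mathcal B}\prec h^{-C_*}$;
\item if $J^s_n(x)\asymp(L^2h)^{-1}$, then $|\int u\,\bar K^n\rho|\prec h^{-C_*}\|u\|_{\mathcal B}$ for smooth $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $n\le CL$. Fix $v_1,\dots,v_n$. The bounds below carry a factor $\prod_i\|g_{v_i}\|_{C^{2p}}$, whose integral is bounded by Lemma \ref{lem:mean}.

(a) Foliate the support of $\rho$ by segments of length $C\ell$ parallel to $E^u(x)$. By (H1)--(H3) and Lemma \ref{lem:volume}, each segment is stretched by a factor $\asymp(L^2h)^{-1}$ into a curve of length $O(1/L)$. By the usual graph transform estimates, the successive images lie in the unstable cone and have bounded derivatives of every fixed order. Parametrize the last one by arclength, and let $x_i(t)$ be the preimage at time $i$. The distortion bounds for compositions of one-dimensional contractions give $|x_i^{(j)}|\le C_j|x_i'|\le C_j$, and $|x_0'|\prec h$. So the transported density
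\[
\rho(x_0(t))\,|x_0'(t)|\prod_{i<n}g_{v_{i+1}}(Tx_i(t))
\]
has derivatives $\prec1$ up to order $p$.

Now $\int_W\partial^\alpha u\cdot\phi$ is the $\alpha$th derivative of the integral of $u$ against $\phi$ over translates of $W$. For $u=\bar{\mathcal L}^n\rho$ this integral is a superposition over the curves above. Each curve meets a translate transversally in at most one point. It contributes the product of its density, $\phi$ and an angle factor at that point. By the implicit function theorem, this product has derivatives $\prec1$ up to order $|\alpha|$ in the translation.

(b) Write the integral as $\int\rho\,\bar{\mathcal L}^nu$, and foliate the support of $\rho$ by admissible leaves. The part of a leaf within $C\ell$ of $x$ is pulled back to a curve of length $O(1/L)$. This curve is covered by boundedly many admissible leaves \cite[Sections 3 and 7]{GL}. On it, $u$ is integrated against the product of $\rho$, the length element, the weights $g_{v_i}$ and $n$ Jacobians. By the same distortion bounds, with time reversed, this test function has $C^p$ norm $\prec C^n$. Here $C$ bounds the Jacobians and does not depend on $p$. Finally, $C^n\le h^{-C_*}$.
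\end{proof}

The next proposition is the source of the pressure equation.

\begin{proposition}\label{prop:schur}
Let $\eta>0$, and let $\mathcal Z\subset\{|z|\le R\}$ be a compact set containing no inverse resonance. Put $\Lambda=h^{-\gamma_*-\eta}$. There is a matrix $\Theta$ with entries $\Theta(a,b)\ge h^C$ such that
\[
\|G(z)(a,b)\|^2\le\Theta(a,b)\quad(z\in\mathcal Z),\qquad \tr\Theta^k\le\Lambda^k\quad(k\ge1).
\]
\end{proposition}

\begin{proof}
Let $n^+_a$ be the largest $n$ with $J^u_n(y_a)\le(L^2h)^{-1}$, and let $n^-_b$ be the largest $n$ with $J^s_n(y_b)\le(L^2h)^{-1}$. Put $t=t(a,b)=n_a^++n_b^-$, which is of order $L$. Let $B_a=B(y_a,B\ell)$ with $B$ large, and define
\[
\pi_n(a,b)=h^{-2}\int_{B_a}\bar K^n1_{B_b},\qquad R_0=e^{-1/L}.
\]

\emph{Step 1: Taylor coefficients.} We claim that
\begin{equation}\label{eq:coeff}
\|\chi_a\bar K^{n-1}U\chi_b\|\prec\pi_n(a,b).
\end{equation}
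For $n=1$ the left side is bounded, and if it is nonzero then $\pi_1\ge c$. For $n\ge2$, note that $|U(\chi_bf)|\le C\|f\|\bar K1_{B_b}$. By Lemma \ref{lem:mean}, every bounded function $F$ satisfies
\[
\|\chi_a\bar KF\|\prec h^{-2}\int_{B(Ty_a,C\ell)}|F|\le Ch^{-2}\int_{B_a}\bar K|F| .
\]
Taking $F=\bar K^{n-2}U(\chi_bf)$ gives \eqref{eq:coeff}.

By (H4) and (H2), some orbit of length $n\in(t,CL]$ leads from $B(y_a,h)$ to $B(y_b,h)$. The chain follows it within distance $h$ with probability at least $c^n$. Hence
\begin{equation}\label{eq:floor}
\pi_n(a,b)\ge h^{C_0}\quad\text{for some }n\in(t,CL].
\end{equation}

\emph{Step 2: interpolation.} Take $R_1>R$ as in Proposition \ref{prop:GL}. We have
\[
G=\sum_{n\le t+3}z^n\bar K^{n-1}U+z^{t+4}\bar K\,\bar K^{n_a^++1}(I-z\bar K)^{-1}\bar K^{n_b^-}\,\bar KU .
\]
For $x$ within $C\ell$ of $Ty_a$, the function $h^2\bar K(x,\cdot)$ satisfies Lemma \ref{lem:slope}(a) at $T^2y_a$ with $n=n_a^+$. For $\|f\|\le1$, the function $\bar KU(\chi_bf)$ satisfies Lemma \ref{lem:slope}(b) at $T^{-2}y_b$ with $n=n_b^-$. Together with Proposition \ref{prop:GL} this yields
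\[
\|G(z)(a,b)\|\prec h^{-C_1}R_1^t\qquad(|z|=R_1),
\]
where $C_1=2C_*+2$ does not depend on $R_1$.

Subtract from $G(z)(a,b)$ its Taylor polynomial of degree $t$, and multiply by $Q_{R_1}$. The result is holomorphic on $|z|\le R_1$. It is $\prec h^{-C_1}R_1^t$ on $|z|=R_1$. On $|z|=R_0$ it is $\prec M_0:=\sum_{n>t}R_0^n\pi_n(a,b)$, by \eqref{eq:coeff}. Let $\vartheta=\log(R/R_0)/\log(R_1/R_0)$. The three circles theorem and \eqref{eq:floor} bound it on $|z|=R$ by
\[
M_0^{1-\vartheta}(h^{-C_1}R_1^t)^\vartheta\le Ch^{-(C_0+C_1)\vartheta}R^tM_0,
\]
up to $\prec$. On this circle $|Q_{R_1}|\ge c$, and $\vartheta$ is as small as we like when $R_1$ is large. Therefore
\[
\|G(z)(a,b)\|\prec\sum_{n\ge1}R^{\min(n,t)}R_0^n\,\pi_n(a,b)
\]
for $|z|=R$. The maximum principle for $Q_RG$ extends this to $z\in\mathcal Z$. By Cauchy--Schwarz and \eqref{eq:floor}, the matrix
\[
\Theta(a,b)=h^{-\eta/2}\sum_{n\ge1}R^{2\min(n,t)}R_0^n\,\pi_n(a,b)^2
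\]
has the required properties, except possibly the trace bound.

\emph{Step 3: a bound along one orbit.} Fix $a,b,n$, and put $i=\min(n,n_a^+)$ and $j=\min(n-i,n_b^-)$, so that $i+j=\min(n,t)$. Consider the orbits of length $n$ that start within $C\ell$ of $y_a$ and end within $C\ell$ of $y_b$. Let $x$ start one of them, and let $E$ be a maximal $(n,\varrho_0)$-separated set of them. By (H1) and (H2), every path counted by $\pi_n(a,b)$ stays within $C\ell$ of an orbit from $E$. By (H3), all these orbits are $C/L$-close during their first $i$ and last $j$ steps, so the middle pieces of $E$ are separated. Lemma \ref{lem:volume}, (H2) and \eqref{eq:partition} for $-\varphi^u$ give
\[
\pi_n(a,b)\le CL^2e^{n/4L}\sum_{x'\in E}\frac1{J^u_n(x')}\le\frac{CL^2e^{n/4L}}{J^u_i(x)\,J^u_j(T^{n-j}x)} .
\]
Since $J_i^u(x)\le C/h$ and $J^s_j(T^nx)\le C/h$, it follows that
\begin{equation}\label{eq:orbit}
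\frac{R^{2(i+j)}\pi_n(a,b)}{J^u_n(x)}\le CL^2e^{n/4L}h^{-\gamma_*}
\exp\big(\Sigma_i\psi_u(x)-\Sigma_{n-i-j}\varphi^u(T^ix)+\Sigma_j\psi_s(T^{n-j}x)\big).
\end{equation}

\emph{Step 4: traces.} Expand $\tr\Theta^k$ as a sum over cells $a_1,\dots,a_k$ and times $n_1,\dots,n_k$. In each square $\pi_{n_l}(a_l,a_{l+1})^2$, read one factor as a measure of paths. The $k$ paths concatenate to a periodic pseudo-orbit, which is $C\ell$-shadowed by a point of period $n=\sum n_l$. This point determines each $a_l$ up to boundedly many choices. Bound the measure of the $l$th path by Lemma \ref{lem:volume}, and then use \eqref{eq:orbit} for the other factor.

The points of period $n$ form an $(n,\varrho_0)$-separated set. For fixed $(n_l,i_l,j_l)_{l\le k}$, the sum of the exponentials over them is at most $C^{3k}$ by \eqref{eq:partition}. There are $O(L^2)$ choices for each $(i_l,j_l)$, and $\sum_nR_0^ne^{n/2L}=O(L)$. Thus $\tr\Theta^k\le(CL^7h^{-\gamma_*-\eta/2})^k\le\Lambda^k$.
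\end{proof}

\subsection{Proof of Theorem \ref{thm:outer}}\label{app:outer}

Suppose now that $1/R>r_*$, so that $\kappa=(\gamma-\gamma_*)/2$ is positive. Fix $\eta<\kappa/3$, put $\beta=h^{\kappa-2\eta}$, and define
\[
\Gamma=\sum_{k\ge1}k^{-2}\Lambda^{1-k}\Theta^k .
\]
Since $\Theta^k(a,b)\Theta(b,a)\le\tr\Theta^{k+1}$, we have $h^C\le\Theta(a,b)\le\Gamma(a,b)\le h^{-C}$. Since $\sum_{0<i<k}i^{-2}(k-i)^{-2}\le14k^{-2}$, we also have
\begin{equation}\label{eq:Gamma}
\Gamma^2\le14\Lambda\Gamma\ \text{ entrywise},\qquad\tr\Gamma\le2\Lambda .
\end{equation}
For an operator $K$ write $G_K(z)=z(I-zK)^{-1}U$.

\begin{proposition}\label{prop:random}
Let $\mathcal Z$ be as in Proposition \ref{prop:schur}, with $0\notin\mathcal Z$. It is overwhelmingly likely that both $K=US[\mu_m]$ and $K=\mathcal P$ have the following properties for all $z\in\mathcal Z$:
\begin{equation}\label{eq:locallaw}
\|(I-zK)^{-1}\|\le m^C,\qquad\|(G_K-G)(a,b)\|\le\beta\,\Gamma(a,b)^{1/2}.
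\end{equation}
Moreover, $K$ is joined to $\bar K$ by a continuous path of compact operators $K'$ with $I-zK'$ invertible for all $z\in\mathcal Z$.
\end{proposition}

\begin{proof}
First fix $z$ and work with the Poisson process. Let $K_e=\bar K+U\sum_{a\le e}\xi_a$ and $G_e=G_{K_e}$, so that $G_0=G$. Put $\delta_1=h^{-\eta}\delta$, and note that $\delta_1\sqrt\Lambda=h^{\eta/2}\beta$. By Lemma \ref{lem:increments} and Markov's inequality, it is overwhelmingly likely that $\|\xi_a\|_1\le3\delta_1$ for all $a$.

Let $\tau$ be the first $e$ at which this bound fails, or at which $\|(G_e-G)(a,b)\|\le\Gamma(a,b)^{1/2}$ fails for some $a,b$. Suppose that $e\le\tau$ and $\|\xi_e\|_1\le3\delta_1$. Then $\|\xi_eG_{e-1}(e,e)\|\le C\delta_1\sqrt\Lambda\le\frac12$. By the Woodbury formula, $G_e$ exists and
\begin{equation}\label{eq:woodbury}
G_e(a,b)-G_{e-1}(a,b)=G_{e-1}(a,e)\big(I-\xi_eG_{e-1}(e,e)\big)^{-1}\xi_e\,G_{e-1}(e,b).
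\end{equation}
The same holds with $\xi_e$ multiplied by any number in $[0,1]$.

The terms linear in $\xi_e$, namely $1_{e\le\tau}G_{e-1}(a,e)\xi_eG_{e-1}(e,b)$, are martingale differences in the space of Hilbert--Schmidt operators. Their moments of order $L^2$ are at most $4\delta_1(\Gamma(a,e)\Gamma(e,b))^{1/2}$. Apply Burkholder's maximal inequality in Hilbert space \cite{Pinelis} with exponent $L^2$, and then \eqref{eq:Gamma}. Outside probability $e^{-L^2}$, all partial sums have norm at most
\[
CL^2\delta_1\Big(\sum_e\Gamma(a,e)\Gamma(e,b)\Big)^{1/2}\le CL^2\delta_1\sqrt\Lambda\;\Gamma(a,b)^{1/2}.
\]
By Cauchy--Schwarz and \eqref{eq:Gamma}, the remaining terms of \eqref{eq:woodbury} add up to at most
\[
C\delta_1^2\sum_e\big(\Gamma(a,e)\Gamma(e,e)\Gamma(e,b)\big)^{1/2}\le C\delta_1^2\Lambda\,\Gamma(a,b)^{1/2}.
\]
So with overwhelming probability $\|(G_e-G)(a,b)\|\le\frac12\beta\Gamma(a,b)^{1/2}$ for all $a,b$ and all $e\le\tau$. The process is therefore never stopped.

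Summing the blocks with a partition of unity shows that $\|(I-zK')^{-1}\|\le m^C$ along the polygonal path through the $K_e$. Apply this to a net in $\mathcal Z$ of spacing $m^{-C'}$ with $C'$ large. The polynomial resolvent bound and $\Gamma\ge h^C$ extend the conclusions to all of $\mathcal Z$, and to negligible perturbations of the endpoint of the path. That endpoint is $US+U(\bar S-\E S)$. Now condition on $\#\Pi=m$. By Lemmas \ref{lem:smooth} and \ref{lem:mean}, on $\mathcal G$ it is negligibly close to both $US[\mu_m]$ and $\mathcal P$.
\end{proof}

To prove Theorem \ref{thm:outer}, choose $R$ with $r_*<1/R<\min(r,r_0)$. Let $\mathcal Z$ consist of the circle $|z|=R$ and small circles around the inverse resonances inside it. The number of inverse eigenvalues inside each circle is constant along the path in Proposition \ref{prop:random}. It is therefore the same for $\mathcal P$ and $\bar K$, and Proposition \ref{prop:GL} finishes the proof. \qed

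\subsection{Proof of Theorem \ref{thm:inner}}\label{app:inner}

Theorem \ref{thm:outer} gives $|\lamb da_{J+1}|\le r_*+o(1)$ in probability. Fix $R'>1/r_*$. It remains to find $R<1/r_*$ such that, with probability tending to one, $P_\ep$ has an eigenvalue with $1/R'\le|\lambda|\le1/R$. We take $R$ so close to $1/r_*$ that exactly $J$ resonances have modulus greater than $1/R$. This $R$, an integer $k$ and a small $\eta$ are fixed at the end. Constants $C$ in exponents $h^{C\eta}$ do not depend on $\eta$.

\emph{Step 1: a family of orbits.} Let $o$ be a fixed point and $x_*\ne o$ a point homoclinic to $o$. We construct integers $n_1,n_2\asymp L$ and points $y_w$, $w\in\mathcal W$, with the following properties. Here $n_*=n_1+n_2$, $J_w^+=J^u_{n_1}(y_w)$, $J_w^-=J^u_{n_2}(T^{-n_2}y_w)$ and $J_w=J_w^+J_w^-$.
\begin{enumerate}[(a)]
\item $J^u_{n_1}(y_w)$ and $J^s_{n_2}(y_w)$ lie in $[h^{-1+4\eta},h^{-1+2\eta}]$.
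\item $T^{n_1}y_w$ and $T^{-n_2}y_w$ lie within $h^{5\eta}$ of $x_*$.
\item $\dist(T^iy_w,x_*)>h^\eta$ for $-n_2<i<n_1$.
\item The $y_w$ are $ch^{1-2\eta}$-separated.
\item $R^{2n_*}\sum_wJ_w^{-2}\ge h^{-\gamma_*+C\eta}$.
\end{enumerate}
Fix $\varrho_1$ much smaller than $\varrho_0$ and than the distance from $x_*$ to the rest of its orbit. Let $b=\lceil C\eta L\rceil$ with $C$ large. Choose $n_1'$ with
\[
n_1'\int\varphi^ud\mu_{\psi_u}+b\,\varphi^u(o)=(1-3\eta)\log(1/h)+O(1).
\]
Consider the points $x$ for which $\Sigma_{n_1'}\varphi^u(x)$ is within $\frac\eta2\log(1/h)$ of its mean, and whose orbits stay at distance at least $e^{-\sqrt L}$ from $o$ up to time $n_1'$. They have $\mu_{\psi_u}$-measure tending to one. This follows from the ergodic theorem and the bound $\mu_{\psi_u}(B(o,t))\le Ct^c$, which is a consequence of (H5). By (H5) again, a maximal $(n_1',4\varrho_1)$-separated set $E_u$ of such points satisfies $\sum_{E_u}e^{\Sigma_{n_1'}\psi_u}\ge c$. Define $n_2'$ and $E_s$ in the same way from $\varphi^s$ and $\psi_s$.

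Let $\mathcal W=E_s\times E_u$. For $w=(x',x)$, use (H4) to find an orbit that $\varrho_1$-shadows four segments in turn: $(T^ix_*)_{|i|\le b}$, the segment of $x'$, the segment of $x$, and $(T^ix_*)_{|i|\le b}$ again. Let $y_w$ be its position at the start of the third segment. Let $-n_2$ and $n_1$ be the times of the centres of the first and last segments.

Properties (a) and (b) follow from (H2), and (d) follows from (H3) and separation. For (e), use
\[
R^{2n_1'}J^u_{n_1'}(x)^{-2}\ge h^{-\gamma_u+C\eta}e^{\Sigma_{n_1'}\psi_u(x)},\qquad
R^{2n_2'}J^u_{n_2'}(x')^{-2}\ge h^{-\gamma_s+C\eta}e^{\Sigma_{n_2'}\psi_s(x')},
\]
and note that the other two segments and the gaps cost a factor $h^{C\eta}$.

During the first and last segments, (c) holds by the choice of $\varrho_1$. Suppose it fails at a time $i$ between them. Then $T^{i+j}y_w$ is within $h^{c\eta}$ of $o$ whenever $c'\eta L\le|j|\le2c'\eta L$, for a small constant $c'$. One of these times lies in the second or third segment, at distance at least $c\eta L$ from its ends. By (H2), the orbit of $x'$ or $x$ is then within $h^{c\eta}$ of $o$, contrary to the choice of $E_s$ and $E_u$.

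\emph{Step 2: transitions between these points.} No path of the chain of length $0<n<n_*$ leads from $B(y_w,C\ell)$ to $B(y_{w'},C\ell)$. Indeed, by (a) and (H3), an orbit shadowing it would stay within $h^\eta/4$ of the orbit of $y_w$ on $[-n_2,n_1]$. At time $n-n_2$ it would also be within $h^\eta/4$ of $T^{-n_2}y_{w'}$. This contradicts (b) and (c).

Now let $n=n_*$. Write $x=\exp_{y_w}(h\xi)$ and $y=\exp_{y_{w'}}(h\xi')$, with $|\xi|,|\xi'|\le6L$. We claim that the kernel of $\bar K^{n-1}U$ satisfies
\begin{equation}\label{eq:factor}
h^2(\bar K^{n-1}U)(x,y)=\frac{A_w(\xi)B_{w'}(\xi')+O(h^{c\eta})}{J_w^+J_{w'}^-}.
\end{equation}
Here $A_w$ is a centred Gaussian function of the unstable coordinate $\xi^u$ alone, and $B_w$ is one of the stable coordinate $\xi^s$ alone. Their heights and widths are bounded above and below.

To see this, let $(z_i)_{0\le i\le n}$ be the orbit for which $z_{n_1}$ lies on the local unstable manifold of $T^{n_1}y_w$ and on the local stable manifold of $T^{-n_2}y_{w'}$. By (a), (b) and (H2),
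\[
\dist(z_0,y_w)+\dist(z_n,y_{w'})\le Ch^{1+\eta},\qquad J^u_n(z_0)=J_w^+J_{w'}^-(1+O(h^{c\eta})).
\]
By (H1)--(H3), every path from $x$ to $y$ stays within $C\ell$ of $(z_i)$. Use exponential charts at the $z_i$, scaled by $h$. By Lemma \ref{lem:mean}, each transition density equals that of the linear recursion
\[
\xi_i=DT(z_{i-1})\xi_{i-1}+\omega_i,\qquad\omega_i\sim N(0,2I),
\]
up to a factor $1+O(h^c)$ and a negligible additive term. The last step, which is $U$, has $\omega_n=0$. The additive terms remain negligible after integration, because $(CL)^{2n}=e^{O(L\log L)}$. Linear paths with these endpoints that leave the balls of radius $CL$ must have some $|\omega_i|>L$, by hyperbolicity. They also contribute negligibly.

So we may use the linear recursion. With suitable orientations it gives
\[
\frac{\xi_n^u}{J^u_n(z_0)}-\xi_0^u=\sum_{0<i<n}\frac{\omega_i^u}{J^u_i(z_0)},\qquad
\xi_n^s-\frac{\xi_0^s}{J^s_n(z_n)}=\sum_{0<i<n}\frac{\omega_i^s}{J^s_{n-i}(z_n)}.
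\]
The right sides are jointly Gaussian with covariance $O(ne^{-cn})$. Up to $O(e^{-cn})$, their variances are positive H\"older functions of $z_0$ and of $z_n$, respectively. The terms $\xi_n^u/J^u_n$ and $\xi_0^s/J_n^s$ are $O(h^c)$. Changing variables to $\xi_n$ gives the factor $J^u_n(z_0)^{-1}$ and an angle factor at $z_n$, which we include in $B_{w'}$. This proves \eqref{eq:factor}.

\emph{Step 3: a deformation of the sample.} Let $\mathsf C=e^\Delta$ on the plane $T_{y_w}\M$, and put
\[
F_w=A_w\,\mathsf CB_w-\mathsf C(B_w\,\mathsf CA_w).
\]
This is a difference of two integrable Gaussians. It is not zero: a frequency $\varkappa\ne0$ of $A_w$, combined with the zero frequency of $B_w$, is multiplied by $1-e^{-2|\varkappa|^2}$. So the analytic function $(I-\mathsf C)F_w$ is not constant on the unit disc. Let $\hat X_w=\zeta(|\xi|)\nabla(I-\mathsf C)F_w$. The parameters of the Gaussians and the angle between $E^u$ and $E^s$ range over a compact set, so
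\begin{equation}\label{eq:nondeg}
\int\hat X_w\cdot\nabla(I-\mathsf C)F_w\ge c .
\end{equation}

Set $\alpha_w=\delta J_w^{-1}(\sum_{w'}J_{w'}^{-2})^{-1/2}$, so that $\sum_w\alpha_w^2=\delta^2$. Let $X_w$ be the vector field $\alpha_wh\hat X_w(\cdot/h)$ in the exponential chart at $y_w$. Let $\Psi_s$, $0\le s\le1$, be the flow of $\sum_wX_w$. The deformed sample $(\Psi_sx_i)$ is independent with a density $q_s$, and
\[
\int(q/q_s-1)^2q_s\le Ch^2\sum_w\alpha_w^2=C/m .
\]
The likelihood ratio of the two samples thus has second moment at most $(1+C/m)^m$. By Cauchy--Schwarz, every set $\mathcal E$ of samples satisfies
\begin{equation}\label{eq:contiguity}
\mathbb P\big((\Psi_sx_i)\in\mathcal E\big)\ge c\,\mathbb P\big((x_i)\in\mathcal E\big)^2 .
\end{equation}

Let $V_w$ be the derivative of $S[\cdot]$ at $\mu$ in the direction $\dot\mu_w=-\operatorname{div}(qX_w)\,\mathrm{vol}$, and let $V=\sum_wV_w$. Near $y_w$ we have $\|f\circ\Psi_s-f\|_{H^2}\le C\alpha_w\|f\|$. So on $\mathcal G$, the part of $(\Psi_s)_*\mu_m-\mu_m$ near $y_w$ differs from $s\dot\mu_w$ by $\prec\alpha_w\delta$ in the norm $|\cdot|_3$. By (d) and Lemma \ref{lem:smooth},
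\begin{equation}\label{eq:Y}
Y_s:=S[(\Psi_s)_*\mu_m]-S[\mu_m]=\sum_w(sV_w+V'_{s,w}),\qquad\|V_w\|_1\prec\alpha_w,\quad\|V'_{s,w}\|_1\prec\alpha_w\delta .
\end{equation}
The $w$th terms are local at the cell containing $y_w$, and these cells are distinct.

To compute $V_w$, put $\omega=-(I-\mathsf C)\operatorname{div}\hat X_w$. Division by $D_\sigma$ turns the relative change of density $-\alpha_w\operatorname{div}\hat X_w$ into $\alpha_w\omega$, to first order. In the scaled chart, the kernel of $V_w/\alpha_w$ is therefore within $O(h^c)$ of the kernel of
\[
\hat V_wf=\mathsf C(\omega f)-(\mathsf Cf)(\mathsf C\omega).
\]
We have $\int B_w\hat V_wA_w=\int\omega F_w$, which is the integral in \eqref{eq:nondeg}.

By Step 2, the Taylor series of $\tr(VG(z))^k$ starts at $z^{kn_*}$, with coefficient $\tau_k=\tr(V\bar K^{n_*-1}U)^k$. Expand $\tau_k$ over $w_1,\dots,w_k$ and use \eqref{eq:factor}. Each term equals
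\[
\prod_l\frac{\alpha_{w_l}}{J_{w_l}}\cdot\Big(\prod_l\int B_{w_l}\hat V_{w_l}A_{w_l}+o(1)\Big),
\]
uniformly in the $w_l$. All terms are positive by \eqref{eq:nondeg}, and (e) gives
\begin{equation}\label{eq:main}
R^{kn_*}\tau_k\ge\Big(cR^{n_*}\delta\,\big(\textstyle\sum_wJ_w^{-2}\big)^{1/2}\Big)^k\ge h^{k(\kappa+C\eta)} .
\end{equation}

\emph{Step 4: the determinant.} Let $\mathcal E_0$ be the set of samples that satisfy $\mathcal G$ and the conclusions of Proposition \ref{prop:random} on $|z|=R$. Let $\mathcal E\subset\mathcal E_0$ consist of those for which $P_\ep$ has no eigenvalue with $1/R'\le|\lambda|\le1/R$. Suppose that $\mathbb P(\mathcal E)\ge c$ along a subsequence. By \eqref{eq:contiguity} and Fubini's theorem, there is then a sample in $\mathcal E_0$ for which
\[
\mathcal S=\{s\in[0,1]:(\Psi_sx_i)\in\mathcal E\}
\]
has measure at least $c$. Fix this sample. Let $K=US[\mu_m]$, and let $\mathcal P_s$ be the operator $\mathcal P$ of the deformed sample.

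We need one trace estimate. Suppose that $Y^{(l)}=\sum_aY^{(l)}_a$ with $Y_a^{(l)}$ local at $a$, and that $\|G^{(l)}(a,b)\|\le\Gamma(a,b)^{1/2}$. Cauchy--Schwarz and \eqref{eq:Gamma} give
\begin{equation}\label{eq:CS}
\Big|\tr\prod_{l\le j}Y^{(l)}G^{(l)}\Big|\le(\tr\Gamma^j)^{1/2}\prod_{l\le j}\Big(\sum_a\|Y_a^{(l)}\|_1^2\Big)^{1/2},\qquad\tr\Gamma^j\le(14\Lambda)^j .
\end{equation}
With \eqref{eq:locallaw} and \eqref{eq:Y}, this yields $|\tr(Y_sG_K)^j|\le\beta^j$ on $|z|=R$ for all $j$.

Let $s\in\mathcal S$. Then $\mathcal P_s$ has a polynomially bounded resolvent on $|z|=R$, and it is negligibly close to $K+UY_s$ in trace norm. So on this circle, up to a negligible error,
\[
f(z,s):=\log\frac{\det(I-z\mathcal P_s)}{\det(I-zK)}=-\sum_{j\ge1}\frac{\tr(Y_sG_K)^j}{j},
\]
with the principal logarithm. Apply \eqref{eq:CS} three more times. Dropping the terms with $j>k$ costs $O(\beta^{k+1})$. Replacing $Y_s$ by $sV$ costs $O(\delta)$. Replacing $G_K$ by $G$ in the term $j=k$ costs $O(\beta^{k+1})$.

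Put $n=kn_*$ and
\[
\mathcal A(s)=\frac{R^n}{2\pi i}\oint_{|z|=R}Q_R(z)^kf(z,s)\,\frac{dz}{z^{n+1}} .
\]
The function $Q_R^k\tr(VG)^k$ is holomorphic on $|z|\le R$, and its Taylor series starts with $\tau_kz^n$. Hence, on $\mathcal S$, the function $\mathcal A$ is within $O(\beta^{k+1}+\delta)$ of a polynomial in $s$ of degree $k$ with leading coefficient $-R^n\tau_k/k$.

On the other hand, for $n'>0$ the $n'$th Laurent coefficient of $f(\cdot,s)$ on $|z|=R$ is a number independent of $s$, minus $\frac1{n'}\sum\lambda^{n'}$. This sum runs over the eigenvalues of $\mathcal P_s$ with $|\lambda|<1/R$. For $s\in\mathcal S$ all of them satisfy $|\lambda|<1/R'$, and at most $m$ are nonzero. So on $\mathcal S$ the function $\mathcal A$ is within $O(m(R/R')^n)$ of a constant.

Choose $k+1$ points of $\mathcal S$ at mutual distance at least $c$, and take the $k$th divided difference. With \eqref{eq:main} we obtain
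\begin{equation}\label{eq:contradiction}
h^{k(\kappa+C\eta)}\le C\big(h^{(k+1)(\kappa-2\eta)}+h^{\gamma/2}+m(R/R')^{kn_*}\big).
\end{equation}

It remains to fix the parameters. By (a), $n_*\ge c_0L$ with $c_0$ independent of $R$ and of small $\eta$. First choose $k$ with $kc_0\log(R'r_*)\ge2$, so that the last term is at most $1/m\le h$. Next choose $R<1/r_*$ so close to $1/r_*$ that $k\kappa<\min(1,\gamma/2)$. This is possible because $\kappa\downarrow0$ as $R\uparrow1/r_*$. Finally choose $\eta$ so small that
\[
k(\kappa+C\eta)<\min\big\{(k+1)(\kappa-2\eta),\ \gamma/2,\ 1\big\}.
\]
Then \eqref{eq:contradiction} fails for large $m$. Hence $\mathbb P(\mathcal E)\to0$. Since $\mathbb P(\mathcal E_0)\to1$, the theorem follows. \qed

\end{appendices}

\end{document}
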